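\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Hilbert's Theorem 90 and the Socle Series of Square Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the square class group of the maximal multiquadratic extension of a
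field $F$ of characteristic not $2$. We show that the socle layers of the
Galois module $J$ are the linear syzygies of the Galois cohomology ring of $F$.
This holds in every layer if $F$ has finitely many square classes or is
algebraic over a global field, and in the first three layers for all $F$. We
then answer a question of Gao by determining the fields for which the length of
$J$ and the cohomological dimension add up to $n+1$, where $2^n$ is the number
of square classes. Finally, we describe the cohomology of the universal
\textit{V}-groups of all ranks.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor conjecture, proved by Voevodsky \cite{Voe}, presents the mod $2$
cohomology ring of a field by generators and quadratic relations. One would
like to know how much of the Galois theory of the field can be read from this
presentation. The relations themselves give the \textit{W}-group. Adem, Gao,
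Karagueuzian and Min\'a\v{c} \cite{AGKM} took up the next case, the
\textit{V}-group, which is the Galois group of the field obtained by adjoining
all square roots twice. They found that the linear syzygies among the relations
describe one further layer of that group. Our aim is to describe all the layers
in this way, and to settle the two problems left open in \cite{AGKM}.

Let $F$ be a field of characteristic different from $2$, and let $F^{(2)}$ be
the compositum of its quadratic extensions. Put $E=\Gal(F^{(2)}/F)$ and
$V=\dot F/\dot F^2$, and let $J$ be the square class group of $F^{(2)}$,
written additively. The \textit{V}-group is an extension of $E$ by the dual of
$J$. The socle series of $J$ is defined by $J_0=0$ and
$J_k/J_{k-1}=(J/J_{k-1})^E$, and its length is denoted $l(F)$.

Choose a basis $\{a_i\}$ of $V$, with dual generators $\{\sigma_i\}$ of $E$.
Transgression $d_2$ maps $J_1$ isomorphically onto the space
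$R\subset S^2V=H^2(E)$ of quadratic relations of $H^*(F)$. Our main result is
the following form of Hilbert's Theorem 90.

\begin{thm}{\rm\textbf{(\ref{t:three}, \ref{t:finite}, \ref{t:global})}}
Let $k\ge2$, and assume that $k\le3$, or that $\dot F/\dot F^2$ is finite, or
that $F$ is algebraic over a global field. Let elements $j_I\in J_1$, almost
all zero, be given for the sets $I$ of $k-1$ indices. Then the equations
\[
\prod_{i\in I}(\sigma_i-1)\,j=j_I\qquad(|I|=k-1)
\]
have a solution $j\in J_k$ if and only if
\[
\sum_{i\notin I'}a_i\,d_2(j_{I'\cup\{i\}})=0\quad\text{in }S^3V
\]
for every set $I'$ of $k-2$ indices. Consequently
\[
J_k/J_{k-1}\cong\Tor^{S(V)}_k(H^*(F),\bbF_2)_{k+1}.
\]
\end{thm}

The case $k=2$ is \cite[Theorem 4.1]{AGKM}. For the fields in the last two
cases, the theorem says that the \textit{W}-group determines every socle layer
of $J$.

Let $G_q$ be the Galois group of the quadratic closure of $F$. A question of
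Gao \cite[Question 5.1]{AGKM} asks which non-formally real fields with $2^n$
square classes satisfy $l(F)+\cd(G_q)=n+1$. The identity was verified in
\cite{AGKM} for \textit{C}-fields, for local fields, and when $G_q$ is free. By
an \emph{extension} of a pro-$2$-group $G_0$ we mean a semidirect product
$\bbZ_2\rtimes G_0$.

\begin{thm}{\rm\textbf{(\ref{t:gao})}}
Suppose that $F$ is not formally real and $|\dot F/\dot F^2|=2^n>1$. Then
$l(F)+\cd(G_q)\ge n+1$. Equality holds if and only if $G_q$ is obtained by
repeated extensions (possibly none) from a nontrivial free group, or from a
free product of Demu\v skin groups and extensions of nontrivial free groups.
\end{thm}

The second problem concerns the universal \textit{V}-group $V(n)$, which occurs
when $G_q$ is free of rank $n$. For $n=2$ its cohomology was calculated in
\cite{AGKM}, and Remark 6.3 there asks for an explanation of the coincidences
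met in that calculation. They persist for all $n$.

\begin{thm}{\rm\textbf{(\ref{t:Vn})}}
The spectral sequence of the Frattini extension of $V(n)$ collapses at $E_3$,
and $H^{2i}(V(n))\cong(S^{2i}J)^E$ for every $i$.
\end{thm}

We do not know whether the first theorem holds for arbitrary fields when
$k\ge4$. Our results for fields with finitely many square classes rest on
Pstr\k{a}gowski's recent proof \cite{Ps} of Efrat's Elementary Type Conjecture
\cite{Ef}. The other results do not use it.

We compare $J$ with a Koszul complex by filtering the functions on $E$ by
degree. Filtrations of this kind were brought into Galois cohomology by
Positselski and Vishik \cite{PV}. The link between metabelian quotients and
linear syzygies is known for graded Lie algebras \cite{FL} and for formal
groups \cite{PS}. Galois cohomology need not be formal \cite{MSc}, so those
results do not apply here. A different cohomological approach to the socle
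series is taken in \cite{MST}, and the square classes of biquadratic extensions
are described in \cite{CMSS}. Our use of duality and the Chebotarev theorem is
in the spirit of \cite{Po}. For background on Galois cohomology see \cite{NSW}.

In \S2 we embed the socle layers in the syzygies. In \S3 we give a criterion
for surjectivity and treat the third layer. Fields with finitely many square
classes are the subject of \S4, and global fields of \S5. Gao's question is
answered in \S6, and \S7 is devoted to $V(n)$.

Cohomology has coefficients in $\bbF_2$ unless others are shown. The symbol
$\bbZ_2$ denotes the $2$-adic integers. Free groups and free products are taken
among pro-$2$-groups, and Demu\v skin groups are understood to have finite rank
at least $2$.

\section{Preliminaries}

It costs nothing to work with an arbitrary profinite group $G$. Let $\Phi$ be
the closed subgroup generated by the squares, and set
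\[
E=G/\Phi,\qquad V=H^1(G),\qquad J=H^1(\Phi),\qquad H^i=H^i(G).
\]
Let $S=S(V)$ and $R=\ker(S^2V\to H^2)$. The absolute Galois group $G_F$ and its
quotient $G_q$ give the same $E$, $V$, $J$ and $R$, namely those of the
introduction.

The groups $\Tor^S(H^*,\bbF_2)$ are the homology of the Koszul complex
$\Lambda V\otimes H^*$, whose differential is
\[
\partial(a_1\wedge\dots\wedge a_k\otimes z)
=\sum_i a_1\wedge\dots\widehat{a_i}\dots\wedge a_k\otimes a_iz .
\]

\begin{definition}
For $k\ge1$ let $Z_k$ be the kernel of
$\partial\colon\Lambda^kV\otimes V\to\Lambda^{k-1}V\otimes H^2$, let
$B_k=\partial(\Lambda^{k+1}V)$, and put
\[
L_k=Z_k/B_k=\Tor^S_k(H^*,\bbF_2)_{k+1}.
\]
\end{definition}

Write $\kappa$ for the differential of $\Lambda V\otimes S$. This complex is
exact in positive degrees, so $\kappa$ gives an identification
\begin{equation}\label{e:L}
L_k\cong\ker\bigl(\kappa\colon\Lambda^{k-1}V\otimes R
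\to\Lambda^{k-2}V\otimes S^3V\bigr).
\end{equation}
In particular $L_1=R$, and all the $L_k$ depend only on $R$. Since $E$ is dual
to $V$, each $\sigma\in E$ defines a contraction $\iota_\sigma$ of $\Lambda V$,
and $\iota_\sigma$ commutes with $\partial$ and $\kappa$.

Let $\cC$ be the ring of continuous functions $E\to\bbF_2$, with $G$ acting by
translation. The squarefree monomials in the $a_i$ form a basis of $\cC$. Let
$\cC_k$ be the span of those of degree at most $k$, with $\cC_k=0$ for $k<0$.
Then $\cC_k/\cC_{k-1}=\Lambda^kV$, with trivial action. The operator $\sigma-1$
is a $G$-endomorphism of $\cC$; it lowers degrees and induces $\iota_\sigma$.
Two facts follow.
\begin{enumerate}
\item[(a)] The connecting homomorphism of
$0\to\Lambda^{k-1}V\to\cC_k/\cC_{k-2}\to\Lambda^kV\to0$ is $\partial$.
\item[(b)] $(\cC/\cC_k)^G=\cC_{k+1}/\cC_k$, because a nonzero element of
$\Lambda^mV$ with $m\ge1$ has a nonzero contraction.
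\end{enumerate}

The \emph{leading term} of $c\in H^i(G,\cC_k)$ is its image $\bar c$ in
$\Lambda^kV\otimes H^i$. By (a) we have $\partial\bar c=0$. Shapiro's lemma
identifies $H^1(G,\cC)$ with $J$ as an $E$-module.

\begin{proposition}\label{p:symbol}
The image of $H^1(G,\cC_k)$ in $J$ is $J_k$, and taking leading terms gives an
injection $s_k\colon J_k/J_{k-1}\to L_k$. Under \eqref{e:L},
\begin{equation}\label{e:s}
s_k(j)=\sum_{|I|=k-1}a_I\otimes d_2\Bigl(\prod_{i\in I}(\sigma_i-1)\,j\Bigr),
\qquad a_I=\bigwedge_{i\in I}a_i .
\end{equation}
\end{proposition}

\begin{proof}
Call the image $J^k$. Then $J^0=0$, as $V$ restricts trivially to $\Phi$, and
$J=\bigcup J^k$. By (b), the kernel of $H^1(G,\cC_k)\to J$ is the image of
$\Lambda^{k+1}V$ under a connecting homomorphism. By (a), the leading terms of
this kernel make up $B_k$. A class with leading term zero comes from
$H^1(G,\cC_{k-1})$. Hence leading terms give an injection
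$s_k\colon J^k/J^{k-1}\to L_k$.

We have $(\sigma-1)J^k\subset J^{k-1}$, so $J^k\subset J_k$. Moreover
\begin{equation}\label{e:contract}
s_{k-1}((\sigma-1)j)=\iota_\sigma s_k(j)\qquad(k\ge2).
\end{equation}
Let $j\in J^m\setminus J^{m-1}$. Then $s_m(j)$ is a nonzero element of
$\Lambda^{m-1}V\otimes R$, so it has a nonzero $(m-1)$-fold contraction. By
\eqref{e:contract}, some product of $m-1$ operators $\sigma_i-1$ does not kill
$j$, and so $j\notin J_{m-1}$. This proves that $J^k=J_k$.

A cocycle with values in $\cC_1$ has the form $c(g)=c_0(g)+\sum b_i(g)a_i$,
where $b_i\in V$. The cocycle condition says that $dc_0=\sum a_i\cup b_i$, and
the corresponding element of $J$ is $c_0|_\Phi$. Thus $s_1$ is the
transgression $d_2$. Formula \eqref{e:s} now follows from \eqref{e:contract}.
\end{proof}

\begin{definition}
We say that \emph{Hilbert 90 holds in layer $k$} if $s_k$ is onto. Equivalently,
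every element of $Z_k$ is the leading term of a class in $H^1(G,\cC_k)$.
\end{definition}

By \eqref{e:L} and \eqref{e:s}, this is exactly the conclusion of the first
theorem of the introduction. It holds for $G_F$ if and only if it holds for
$G_q$.

\section{The Third Layer of an Arbitrary Field}

In this section we prove

\begin{theorem}\label{t:three}
For every field of characteristic different from $2$, Hilbert 90 holds in
layers $1$, $2$ and $3$.
\end{theorem}

The plan is to turn the lifting problem into a statement about $H^2$, which we
shall use again in \S5. For $j\ge-1$ consider the condition
\begin{quote}
$(D_j)$\quad every class in $H^2(G,\cC_j)$ which dies in $H^2(G,\cC)$ already
dies in $H^2(G,\cC_{j+1})$.
\end{quote}
Note that $(D_{-1})$ is vacuous. We write
$\delta\colon\Lambda^kV\otimes V\to H^2(G,\cC_{k-1})$ for the connecting
homomorphism of $0\to\cC_{k-1}\to\cC_k\to\Lambda^kV\to0$. The leading term of
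$\delta\omega$ is $\partial\omega$. Hilbert 90 holds in layer $k$ if and only
if $\delta(Z_k)=0$.

\begin{lemma}\label{l:D}
Condition $(D_{k-2})$ implies Hilbert 90 in layer $k$. Conversely, if Hilbert
90 holds in all layers, then $(D_j)$ holds for all $j$.
\end{lemma}

\begin{proof}
Let $\omega\in Z_k$. The leading term of $\delta\omega$ is zero, so
$\delta\omega$ is the image of some $y\in H^2(G,\cC_{k-2})$. This class dies in
$H^2(G,\cC_k)$. By $(D_{k-2})$ it dies in $H^2(G,\cC_{k-1})$, that is,
$\delta\omega=0$.

For the converse, let $y\in H^2(G,\cC_j)$ die for the first time in
$H^2(G,\cC_k)$, and suppose $k\ge j+2$. Its image in $H^2(G,\cC_{k-1})$ has the
form $\delta\omega$ and has leading term zero. Then $\omega\in Z_k$, so
$\delta\omega=0$, contrary to the choice of $k$.
\end{proof}

\begin{lemma}\label{l:step}
Assume $(D_{j-1})$. Suppose that whenever $y\in H^2(G,\cC_j)$ dies in
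$H^2(G,\cC)$, its leading term lies in $\partial(\Lambda^{j+1}V\otimes V)$. Then
$(D_j)$ holds.
\end{lemma}

\begin{proof}
Write $\bar y=\partial\omega$. Then $y-\delta\omega$ comes from a class in
$H^2(G,\cC_{j-1})$ which dies in $H^2(G,\cC)$. By $(D_{j-1})$ we get
$y=\delta\omega$, and this class dies in $H^2(G,\cC_{j+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Take $G=G_F$. We use the Milnor conjecture in degrees two and three, due to
Merkurjev and to Merkurjev--Suslin and Rost (see \cite{Voe}). It gives
\[
H^2=S^2V/R,\qquad H^3=S^3V/VR .
\]
The first equality shows that $\partial\colon V\otimes V\to H^2$ is onto, so
$(D_0)$ holds by Lemma \ref{l:step}.

Now let $\bar y\in V\otimes H^2$ satisfy $\partial\bar y=0$, and lift it to
$u\in V\otimes S^2V$. Then $\kappa u\in VR$. After changing $u$ by an element of
$V\otimes R$ we may assume that $\kappa u=0$. Hence $u=\kappa\omega$ with
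$\omega\in\Lambda^2V\otimes V$, and $\bar y=\partial\omega$. Lemma \ref{l:step}
gives $(D_1)$. The theorem now follows from Lemma \ref{l:D}.
\end{proof}

\section{Fields with Finitely Many Square Classes}

Let $\cE$ be the smallest class of pro-$2$-groups which contains the trivial
group, $\bbZ/2\bbZ$ and the Demu\v skin groups, and which is closed under free
products and extensions. Note that $\bbZ_2$ is an extension of the trivial
group. We need the following part of \cite[Theorem 1.3]{Ps}.

\begin{theorem}[Pstr\k{a}gowski]\label{t:ETC}
If $\dot F/\dot F^2$ is finite, then $G_q\in\cE$.
\end{theorem}

Our goal in this section is

\begin{theorem}\label{t:finite}
Hilbert 90 holds in all layers for every group in $\cE$, and hence for every
field with finitely many square classes.
\end{theorem}For a finitely generated pro-$2$-group $G$ put
\[
h_G(t)=\sum_{k\ge1}(\dim L_k)\,t^k .
\]
By Proposition \ref{p:symbol} we have $\dim J\le h_G(1)$, with equality if and
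only if Hilbert 90 holds in all layers. We shall compute both sides. We use
without comment that $\Tor^S_k(H^*,\bbF_2)_k=0$ for $k>0$, which holds because
$\partial$ is injective on $\Lambda^kV$.

\begin{lemma}\label{l:dem}
If $G$ is a Demu\v skin group of rank $n$, then
\[
\dim L_k=n\binom nk-\binom n{k+1}-\binom n{k-1}\qquad(1\le k\le n),
\]
and $h_G(1)=2^n(n-2)+2=\dim J$.
\end{lemma}

\begin{proof}
Consider $\Lambda^{k+1}V\to\Lambda^kV\otimes V\to\Lambda^{k-1}V\otimes H^2$. The
first map is injective. The cup product identifies $V$ with its dual, and the
second map then becomes contraction, which is onto for $k\le n$. This gives
$\dim L_k$, and summing gives $h_G(1)$. The subgroup $\Phi$ is Demu\v skin of
index $2^n$, so comparing Euler characteristics yields $\dim J-2=2^n(n-2)$.
\end{proof}

\begin{lemma}\label{l:free}
Let $G=G_1*G_2$, where $G_i$ has rank $n_i$. Then
\begin{align*}
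h_G&=(1+t)^{n_2}h_{G_1}+(1+t)^{n_1}h_{G_2}
 +\frac{((1+t)^{n_1}-1)((1+t)^{n_2}-1)}t,\\
\dim J(G)&=2^{n_2}\dim J(G_1)+2^{n_1}\dim J(G_2)+(2^{n_1}-1)(2^{n_2}-1).
\end{align*}
\end{lemma}

\begin{proof}
We have $V=V_1\oplus V_2$ and an exact sequence of graded $S$-modules
\[
0\to H^*(G)\to H^*(G_1)\oplus H^*(G_2)\to\bbF_2\to0 .
\]
Since $V_2$ acts as zero on $H^*(G_1)$,
\[
\Tor^S(H^*(G_1),\bbF_2)=\Tor^{S(V_1)}(H^*(G_1),\bbF_2)\otimes\Lambda V_2,
\]
and likewise for $G_2$. In internal degree $k+1$ the long exact sequence of
$\Tor$ therefore reads
\begin{multline*}
0\to\Lambda^{k+1}V_2\oplus\Lambda^{k+1}V_1\to\Lambda^{k+1}V\to L_k(G)\to\\
\bigoplus_i\bigl(L_i(G_1)\otimes\Lambda^{k-i}V_2\bigr)\oplus
\bigl(L_i(G_2)\otimes\Lambda^{k-i}V_1\bigr)\to0 .
\end{multline*}
This is the first formula.

For the second we use the Mayer--Vietoris sequence \cite[\S4.1]{NSW}
\[
0\to\cC^G\to\cC^{G_1}\oplus\cC^{G_2}\to\cC\to J(G)\to
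H^1(G_1,\cC)\oplus H^1(G_2,\cC)\to0 .
\]
As a $G_1$-module, $\cC$ is a sum of $2^{n_2}$ copies of the corresponding
module for $G_1$, and similarly for $G_2$. Counting dimensions finishes the
proof.
\end{proof}

\begin{lemma}\label{l:ext}
Let $G=\bbZ_2\rtimes G_0$. Then $h_G=h_{G_0}+t$ and
$\dim J(G)=\dim J(G_0)+1$. Moreover $\cd G=\cd G_0+1$.
\end{lemma}

\begin{proof}
We have $\Phi(G)=2\bbZ_2\rtimes\Phi(G_0)$, which gives $\dim J(G)$.

Let $x\in H^1(G)$ be the nonzero class which vanishes on $G_0$. By the
Lyndon--Hochschild--Serre spectral sequence, $H^*(G)$ is a free
$H^*(G_0)$-module on $1$ and $x$. This gives $\cd G$. Restricting to $G_0$
shows that $x^2=\epsilon x$ for some $\epsilon\in H^1(G_0)$.

Thus $H^*(G)$ is the quotient of $H^*(G_0)[x]$ by the non-zero-divisor
$x^2+\epsilon x\in S$. This element acts as zero on
\[
\Tor^S(H^*(G_0)[x],\bbF_2)=\Tor^{S(V_0)}(H^*(G_0),\bbF_2),
\qquad V_0=H^1(G_0).
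\]
It follows that
$L_k(G)\cong L_k(G_0)\oplus\Tor^{S(V_0)}_{k-1}(H^*(G_0),\bbF_2)_{k-1}$. The
second summand is $\bbF_2$ for $k=1$ and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
For the trivial group and for $\bbZ/2\bbZ$, both $J$ and $h_G$ vanish. The three
lemmas show that the equality $\dim J=h_G(1)$ holds for Demu\v skin groups and
is preserved by free products and extensions. So it holds throughout $\cE$, and
Theorem \ref{t:ETC} gives the statement for fields.
\end{proof}

The lemmas thus compute the dimension of every socle layer recursively.

\begin{example}
For $F=\bbQ_2(\sqrt2)$ we have $n=4$, and the layers have dimensions $9,16,9$,
in agreement with \cite[\S5]{AGKM}. For $G=\bbZ_2^2*\bbZ_2$ we find
$h_G=5t+5t^2+t^3$.
\end{example}

\section{Global Fields}

\begin{theorem}\label{t:global}
If $F$ is algebraic over a global field of characteristic different from $2$,
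then Hilbert 90 holds for $F$ in all layers.
\end{theorem}

We shall verify the hypothesis of Lemma \ref{l:step} first over each
completion, and then globally by duality. Until further notice $F$ is a global
field and $G=G_F$. For a place $v$ we write $V_v=H^1(F_v)$.

\begin{lemma}\label{l:local}
Let $y\in H^2(G,\cC_j)$ die in $H^2(G,\cC)$. Then for each place $v$ there is
$\omega_v\in\Lambda^{j+1}V\otimes V_v$ with $\partial\omega_v=\bar y|_v$.
\end{lemma}

\begin{proof}
The maximal pro-$2$ Galois group of $F_v$ is trivial, of order $2$, or
Demu\v skin. By the group-theoretic part of Theorem \ref{t:finite} and Lemma
\ref{l:D}, all the conditions $(D_i)$ hold for $F_v$.

The map $V\to V_v$ is onto. Choose a complement to its kernel, and let $w_I$ run
through the squarefree monomials in a basis of the kernel. The $w_I$ are fixed
by $G_{F_v}$. Hence for every $i$ we have a decomposition of $G_{F_v}$-modules
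\[
\cC_i=\bigoplus_I w_I\cdot\cC_{i-|I|}(F_v),
\]
compatible with the inclusions. Applying $(D_{j-|I|})$ to each summand, we see
that $y|_v$ dies in $H^2(F_v,\cC_{j+1})$. So $y|_v=\delta\omega_v$ for some
$\omega_v$, and $\bar y|_v=\partial\omega_v$.
\end{proof}

The next lemma is pure linear algebra.

\begin{lemma}\label{l:inner}
Let $U$ be a finite-dimensional $\bbF_2$-space, and let
$\phi\colon U^*\to\Lambda^{j+1}U^*$ be a linear map with $g\wedge\phi(g)=0$ for
all $g\in U^*$. Then there is $\eta\in\Lambda^jU^*$ such that
$\phi(g)=g\wedge\eta$ for all $g$.
\end{lemma}

\begin{proof}
Take dual bases $u_i$, $u_i^*$. Multiplication by $\sum u_i^*\otimes u_i$ makes
$\Lambda U^*\otimes S(U)$ into a Koszul complex, whose only homology is
$\Lambda^{\dim U}U^*\otimes S^0U$. The differential of
$\phi\in\Lambda^{j+1}U^*\otimes U$ is the quadratic form
$g\mapsto g\wedge\phi(g)$. A homogeneous quadratic polynomial over $\bbF_2$
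which vanishes as a function is zero. So $\phi$ is a cycle, and therefore a
boundary.
\end{proof}

We use Poitou--Tate duality \cite[8.6.10]{NSW} in the following form. Let $M$ be
a finite $\bbF_2$-space, and let $\cL_v\subset M\otimes V_v$ be subspaces which
for almost all $v$ consist of the unramified classes. Let
$\omega_v\in M\otimes V_v$ be almost all zero. Suppose that
$\sum_v\langle\omega_v,\phi\rangle_v=0$ for every $\phi\in M^*\otimes V$ such
that $\phi|_v\in\cL_v^\perp$ for all $v$. Then some $\omega\in M\otimes V$
satisfies $\omega|_v\in\omega_v+\cL_v$ for all $v$. The pairings here are given
by the Hilbert symbols.

\begin{proposition}\label{p:hasse}
Let $\bar y\in\Lambda^jV\otimes H^2(F)$. If $\bar y|_v$ lies in
$\partial(\Lambda^{j+1}V\otimes V_v)$ for all $v$, then $\bar y$ lies in
$\partial(\Lambda^{j+1}V\otimes V)$.
\end{proposition}

\begin{proof}
Choose $\omega_v$ with $\partial\omega_v=\bar y|_v$, taking $\omega_v=0$
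whenever $\bar y|_v=0$. There is a finite-dimensional $U\subset V$ such that
$\bar y\in\Lambda^jU\otimes H^2(F)$ and all $\omega_v\in M\otimes V_v$, where
$M=\Lambda^{j+1}U$.

Let $\Sigma$ be a finite set of places containing the archimedean and dyadic
places, the places where $U$ ramifies, and those where $\omega_v\ne0$. The group
$V_\Sigma$ of square classes unramified outside $\Sigma$ is finite and contains
$U$. By the Chebotarev theorem there is a finite set $T$ of places outside
$\Sigma$ whose Frobenius elements $\Fr_w$ exhaust $V_\Sigma^*$.

For $w\notin\Sigma$ and $\omega\in M\otimes V_w$, the formula for the tame
symbol gives
\[
\inv_w\partial\omega=\iota_{\Fr_w}(\ord_w\omega)\in\Lambda^jU .
\]
Put $\cL_v=0$ for $v\in\Sigma$. For $w\in T$ put
$\cL_w=\{\omega\mid\iota_{\Fr_w}(\ord_w\omega)=0\}$. At the remaining places
let $\cL_w$ consist of the unramified classes. In every case
$\partial\cL_v=0$.

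Suppose $\phi\in M^*\otimes V$ is orthogonal to all the $\cL_v$. Then $\phi$ is
unramified outside $\Sigma$, so it is a linear map
$V_\Sigma^*\to\Lambda^{j+1}U^*$. Write $\bar g$ for the image in $U^*$ of
$g\in V_\Sigma^*$. The annihilator of $\ker\iota_{\bar g}$ is
$\bar g\wedge\Lambda^jU^*$, so the conditions at $T$ say that
\[
\phi(g)\in\bar g\wedge\Lambda^jU^*\qquad\text{for all }g\in V_\Sigma^* .
\]
Hence $\phi$ factors through $U^*$, and Lemma \ref{l:inner} gives
$\phi=\sum_i(u_i^*\wedge\eta)\otimes u_i$ for some $\eta\in\Lambda^jU^*$. As
$\partial=\sum_i\iota_{u_i^*}\otimes u_i$, Hilbert reciprocity yields
\[
\sum_v\langle\omega_v,\phi\rangle_v
=\sum_v\inv_v\langle\eta,\partial\omega_v\rangle
=\sum_v\inv_v\langle\eta,\bar y\rangle=0 .
\]

By duality there is $\omega\in M\otimes V$ with $\omega|_v\in\omega_v+\cL_v$ for
all $v$. Then $\partial\omega$ and $\bar y$ agree at every place, and the Hasse
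principle for the Brauer group shows that they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
For a global field, Lemma \ref{l:local} and Proposition \ref{p:hasse} verify the
hypothesis of Lemma \ref{l:step} for every $j$. By induction all the $(D_j)$
hold, and Lemma \ref{l:D} applies.

In general $F$ is a directed union of global fields, and cohomology commutes
with such unions. So an element of $Z_k(F)$ comes from $Z_k(F')$ for some global
subfield $F'$. There it is the leading term of a class in
$H^1(G_{F'},\cC_k(F'))$. Restrict this class to $G_F$ and apply the natural map
$\cC_k(F')\to\cC_k(F)$ to obtain the required lift.
\end{proof}

\section{The Length Identity}

We return to the groups in $\cE$. By Theorem \ref{t:finite}, the length $l(G)$
of the socle series of $J$ is the degree of $h_G$, where we give $h_G=0$ the
degree $0$. Put
\[
\rad G=\{z\in V\mid Vz=0\}.
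\]
For $G=G_q$ this is the Kaplansky radical of $F$ modulo squares. Let
$\varepsilon(G)=0$ if $\rad G\ne0$, and $\varepsilon(G)=1$ otherwise.

Call a group in $\cE$ \emph{basic} if it is $\bbZ_2$, $\bbZ/2\bbZ$, a
Demu\v skin group, or a free product of two nontrivial groups in $\cE$. Every
nontrivial group in $\cE$ arises from a basic one by repeated extensions.

\begin{proposition}\label{p:length}
Let $G$ arise by $r\ge0$ extensions from a basic group $G_0$ of rank $m$. Then
$l(G)=m-\varepsilon(G_0)$, except that $l(G)=1$ when $G_0=\bbZ/2\bbZ$ and $r>0$.
\end{proposition}

\begin{proof}
For $G_0$ we have $L_k=0$ when $k>m$, and $L_m=\Lambda^mV\otimes\rad G_0$. This
settles the case $r=0$ when $\rad G_0\ne0$. If $\rad G_0=0$ and $m\ge2$, then
$G_0$ is Demu\v skin or a free product, and $L_{m-1}\ne0$ by Lemma \ref{l:dem}
or Lemma \ref{l:free}. The only remaining group is $\bbZ/2\bbZ$, of length $0$.
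Finally, $h_G=h_{G_0}+rt$ by Lemma \ref{l:ext}.
\end{proof}

Thus $l(F)$ is, to within one, the rank that remains when the extensions are
removed. We can now answer Gao's question.

\begin{theorem}\label{t:gao}
Suppose that $F$ is not formally real and $|\dot F/\dot F^2|=2^n>1$. If $G_q$
arises from the basic group $G_0$ by repeated extensions, then
\[
l(F)+\cd(G_q)=n+1+\bigl(\cd G_0-1-\varepsilon(G_0)\bigr)\ge n+1 .
\]
Equality holds if and only if $G_q$ is obtained by repeated extensions from a
nontrivial free group, or from a free product of Demu\v skin groups and
extensions of nontrivial free groups.
\end{theorem}

\begin{proof}
Since $F$ is not formally real, $G_q$ is torsion-free, so $\bbZ/2\bbZ$ does not
occur in its construction. Let $G_0$ have rank $m$, so that there are $n-m$
extensions. Proposition \ref{p:length} gives $l(F)=m-\varepsilon(G_0)$, and
Lemma \ref{l:ext} gives $\cd G_q=n-m+\cd G_0$. This proves the formula.

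We always have $\cd G_0\ge1$. If $\varepsilon(G_0)=1$, then some cup product is
nonzero and $\cd G_0\ge2$. Hence the inequality holds, and it is an equality
exactly when $G_0$ is free, or when $\cd G_0=2$ and $\rad G_0=0$.

A torsion-free group in $\cE$ of cohomological dimension at most $2$ is a free
product of copies of $\bbZ_2$, Demu\v skin groups, and groups $\bbZ_2\rtimes P$
with $P$ free and nontrivial. The radical of a free product is the sum of the
radicals of its factors. The radical of $\bbZ_2$ is nonzero, and that of a
Demu\v skin group is zero. The radical of $\bbZ_2\rtimes P$ is zero as well,
because $H^*(\bbZ_2\rtimes P)$ is free over $H^*(P)$ on $1$ and $x$.

So in the case of equality $G_q$ has the stated form. Conversely, a group of
that form satisfies the criterion just found. If its free product consists of a
single factor $\bbZ_2\rtimes P$, we take $G_0=P$.
\end{proof}

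\begin{example}
The groups $\bbZ_2^s*\bbZ_2$ occur as $G_q$ (see \cite{Ef}). For such a field
$n=s+1$, $l(F)=n$ and $\cd(G_q)=s$. The identity therefore fails already for
fields with eight square classes, and the excess $s-1$ is unbounded.
\end{example}

\section{The Cohomology of $V(n)$}

Let $G$ be free of rank $n\ge1$, and let $A=\Phi/\Phi^2[\Phi,\Phi]$ be the dual
of $J$. Its dimension is $d=2^n(n-1)+1$. The universal \textit{V}-group is the
extension
\[
1\to A\to V(n)\to E\to1,
\]
and its spectral sequence has $E_2^{p,q}=H^p(E,S^qJ)$.

\begin{theorem}\label{t:Vn}
For odd $q$ we have $S^qJ\cong\Omega^{-2}S^{q-1}J$ up to free summands, and
$d_2\colon E_2^{p,q}\to E_2^{p+2,q-1}$ is bijective for $p\ge1$ and onto for
$p=0$. For even $q$ the differential $d_2$ vanishes. Consequently
$E_3=E_\infty$, restriction to $A$ gives $H^{2i}(V(n))\cong(S^{2i}J)^E$, and
\[
\dim H^{2i+1}(V(n))=\dim H^{2i}(V(n))+\frac1{2^n}\binom{d+2i-1}{2i+1}.
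\]
\end{theorem}

Everything follows from the exact sequence
\begin{equation}\label{e:cayley}
0\to A\to\bbF_2[E]^n\to\bbF_2[E]\to\bbF_2\to0
\end{equation}
given by the cellular chains of the Cayley graph of $E$. The same sequence
underlies Kuz'min's work on free abelianized extensions \cite{Ku}. It shows that
$H^2(E,A)=\bbF_2$. The class $e$ of our extension is nonzero, since $A$ is the
Frattini subgroup of $V(n)$, so it is the class of \eqref{e:cayley}. Hence for
every $E$-module $B$, the product with $e$ is a map
$H^p(E,B)\to H^{p+2}(E,A\otimes B)$ which is bijective for $p\ge1$ and onto for
$p=0$.

\begin{lemma}\label{l:columns}
$E_3^{p,q}=0$ for $p\ge2$.
\end{lemma}

\begin{proof}
The spectral sequence with coefficients in $A$ is a module over the one with
trivial coefficients. In it, the identity
$\tau\in\operatorname{Hom}_E(A,A)=H^0(E,A\otimes J)$ satisfies $d_2\tau=e$.

Let $y\in E_2^{p,q}$ be a cycle with $p\ge2$. Then $ey=d_2(\tau y)$. The class
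$\tau y$ lies in $H^p(E,A\otimes S^{q+1}J)$, so it equals $ey'$ for some
$y'\in E_2^{p-2,q+1}$. Thus $ey=e\,d_2y'$, and therefore $y=d_2y'$.
\end{proof}

\begin{lemma}\label{l:odd}
For odd $q$ there is an exact sequence $0\to Z\to C'\to C''\to S^qJ\to0$ in
which $C'$ and $C''$ are free and $Z$ is the direct sum of $S^{q-1}J$ and a free
module.
\end{lemma}

\begin{proof}
The dual of \eqref{e:cayley} is $0\to\bbF_2\to P^0\to P^1\to J\to0$, with $P^0$
and $P^1$ free. Form the Koszul complex
\[
0\to\Lambda^qP^0\to\dots\to P^0\otimes S^{q-1}P^1\to S^qP^1\to0 ,
\]
and call its last two terms $C'$ and $C''$. Splitting $P^0\to P^1$ as a map of
vector spaces shows that the homology is $S^qJ$ at $C''$, is $S^{q-1}J$ at $C'$,
and is zero elsewhere.

An involution acting freely on a set of variables fixes no monomial of odd
degree. So the odd exterior and symmetric powers of a free $\bbF_2[E]$-module
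are free. As $q$ is odd, every term of the complex is free.

Let $Z$ be the module of cycles in $C'$. The boundaries in $C'$ have a finite
free resolution, so they form a free module. Free $\bbF_2[E]$-modules are
injective, so the boundaries split off from $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Vn}]
The statement about modules is Lemma \ref{l:odd}. It implies that
$\dim E_2^{p,q}=\dim E_2^{p+2,q-1}$ for odd $q$ and $p\ge1$.

Let $q$ be odd, and suppose that $d_2$ vanishes on row $q-1$, as it does when
$q=1$. By Lemma \ref{l:columns}, $d_2\colon E_2^{p,q}\to E_2^{p+2,q-1}$ is onto
for all $p\ge0$. It is then bijective for $p\ge1$. Since $d_2d_2=0$, it follows
that $d_2$ vanishes on row $q+1$, and the induction continues.

Now $E_3$ lies in columns $0$ and $1$, so $E_3=E_\infty$. In total degree $2i$
only $E_3^{0,2i}=(S^{2i}J)^E$ remains. In odd total degree $q$ the dimension is
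\[
\dim(S^qJ)^E-\dim H^2(E,S^{q-1}J)+\dim H^1(E,S^{q-1}J).
\]
Break the sequence of Lemma \ref{l:odd} into two short exact sequences and take
cohomology. We obtain
\[
\frac{\dim C''-\dim C'}{2^n}
=\dim(S^qJ)^E-\dim H^2(E,Z)+\dim H^1(E,Z)-\dim Z^E .
\]
Here $\dim C''-\dim C'=\dim S^qJ-\dim Z$. The free summand of $Z$ contributes
equally to the two sides. Cancelling it leaves
\[
\dim H^q(V(n))-\dim H^{q-1}(V(n))=\frac{\dim S^qJ-\dim S^{q-1}J}{2^n}
=\frac1{2^n}\binom{d+q-2}{q}. \qedhere
\]
\end{proof}

\begin{example}
For $n=2$ we have $d=5$, and the differences are $1,5,14,30,55,\dots$. They
match the Betti numbers $1,2;\ 6,11;\ 22,36;\ 60,90;\ 135,190$ found in
\cite{AGKM}.
\end{example}

\end{document}
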